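\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\titleformat{\section}{\normalfont\large\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{1em}{}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pol}{\mathrm{pol}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sh}{sh}

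\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Categorical Entropy of Abelian Varieties\\ via General Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fan's theorem that every derived autoequivalence of an abelian variety satisfies the exponential and polynomial Gromov--Yomdin equalities. It has two ingredients.
\begin{enumerate}[label=(\roman*)]
\item After a general twist by $\Pic^0$, the morphisms from a line bundle to the image of a line bundle lie in a single degree, so an Euler characteristic counts them.
\item A general twist of a split generator changes complexity by a bounded factor.
\end{enumerate}
The proof covers every value of the parameter $t$, and its estimates are uniform in the autoequivalence. It needs no description of Fourier--Mukai kernels, no semihomogeneous bundles, and no stability conditions.
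\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

%--------------------%--------------------%--------------------
\section{Introduction}
\label{sec:intro}
The entropy function $h_t(\Phi)$ of Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} is the exponential growth rate of the number of cones needed to build $\Phi^nG$ from a generator $G$, each cone being weighted by its shift. The polynomial entropy $h_t^\pol(\Phi)$ of Fan--Fu--Ouchi \cite{FFO} is the next term in this growth.

Kikuta--Takahashi \cite{KT} conjectured that $h_0(\Phi)$ is the logarithm of the spectral radius of the operator $N(\Phi)$ induced on the numerical Grothendieck group. One inequality always holds, because an Euler characteristic is bounded by a total dimension \cite{KST}. The other can fail, because of cancellation in the alternating sum. For abelian varieties, the equality was proved by Kikuta in dimension one \cite{Kikuta}, by Yoshioka for surfaces and simple abelian varieties \cite{Yoshioka}, and by Yoshida \cite{Yoshida} and Fan \cite{Fan} in general. Fan also determined both entropies for all $t$.

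This paper reproves Fan's theorem by moving the generator to a position where no cancellation occurs.

%--------------------%--------------------%--------------------
\medskip
\noindent\textbf{The entropy formulas.}
Fix a complex abelian variety $A$ of dimension $g\geq1$. Given an invertible linear operator $T$, let $\rho(T)$ be its spectral radius, and let $s(T)+1$ be the size of the largest Jordan block among the eigenvalues of modulus $\rho(T)$.

\begin{thm}[{\cite[Theorem~1.1]{Fan}}]
\label{thm:main}
Let $\Phi$ be an autoequivalence of $\Db(A)$. Its upper and lower shifting numbers have a common value $\tau(\Phi)$, and
$$
h_t(\Phi)=\log\rho(N(\Phi))+t\tau(\Phi),
\qquad
h_t^{\pol}(\Phi)=s(N(\Phi))
\qquad (t\in\bR).
$$
\end{thm}

We also recover the stronger estimate \cite[Theorem~3.1]{Fan}, whose constants do not depend on $\Phi$; it is Theorem~\ref{thm:uniform} below. The agreement of the two shifting numbers, first shown in \cite{FanShifting}, is proved along the way. The further results of \cite{Fan}, on the possible values of $h_t^\pol$ and $\tau$ and on the symplectic meaning of $\tau$, are not treated here.

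%--------------------%--------------------%--------------------
\medskip
\noindent\textbf{Outline of the proof.}
Let $\epsilon_0(E,F)$ be the total dimension of $\Ext^\bullet(E,F)$, and take $G=\bigoplus_{i=0}^gL^i$ with $L$ very ample. The problem is to bound $\epsilon_0(G,\Phi G)$ by a constant times $\|N(\Phi)\|$.

A semicontinuity argument shows that any derived equivalence takes a line bundle on $A$ to a shift of a sheaf. Apply this to the equivalence obtained by following $\Phi$ with $-\otimes L^{-i}$ and the Fourier transform. Since a sheaf is generically locally free, $\Ext^\bullet(L^i,\Phi(L^j)\otimes P)$ lies in a single degree for general $P\in\Pic^0(A)$. Submultiplicativity of complexity then gives
\begin{align*}
\epsilon_0(G,\Phi G)
&\leq c\,\epsilon_0(G\otimes P,G)\,\epsilon_0(G,\Phi(G)\otimes P)\\
&\leq c\,\epsilon_0(G,G)\sum_{i,j}|\chi(L^i,\Phi L^j)|.
\end{align*}
The twist depends on $\Phi$, but it has disappeared from the last line, which involves only matrix coefficients of $N(\Phi)$. To handle $t\neq0$, we use that $\Ext$ groups between sheaves occur only in degrees $0,\ldots,g$.

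Apart from textbook facts, the proof quotes three results: Mukai's Fourier equivalence, the fact that $G$ is a split generator, and the comparison of complexity with $\Ext$ dimensions from \cite{DHKK}. The last two hold on every smooth projective variety.

%--------------------%--------------------%--------------------
\medskip
\noindent\textbf{Relation to earlier work.}
Without a twist, cancellation does occur: $\chi(\cO_A,\cO_A)=0$, whereas $\epsilon_0(\cO_A,\cO_A)=2^g$. Yoshioka controlled such degenerate cases on surfaces by bounding the cohomology of a semihomogeneous sheaf by finitely many Euler characteristics. Fan's proof does this in every dimension. It uses Orlov's theorem that the kernel of $\Phi$ is a shifted sheaf \cite{Orlov02}, the classification of point objects by de Jong--Olsson \cite{dJO}, Mukai's structure theorem for simple semihomogeneous bundles \cite{Mukai78}, the cohomology of degenerate line bundles, and an interpolation estimate. Yoshida's proof of the formula for $h_0$ uses the existence of numerical stability conditions with the full support property and a mass--Hom bound, together with the stability of line bundles \cite{FLZ}. We use none of these results. The contribution of this paper is to avoid the degenerate cases by twisting the generator.

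Several of our steps adapt known arguments. The conclusion of Proposition~\ref{prop:sheaf} is familiar from Orlov's work \cite{Orlov02}. Our proof of it is modeled on the proof by Fu--Li--Zhao that skyscraper sheaves are stable \cite[Theorem~2.13]{FLZ}, including a final step that they attribute to Bayer; see also \cite[Proposition~3.1.4]{Pol14}. They obtain $\Pic^0$-invariance from a theorem of Polishchuk \cite[\S3.5]{Pol07}. We need it only for one triangle, and for that semicontinuity suffices, in the spirit of the rigidity of semiorthogonal decompositions of Kawatani--Okawa \cite{KO}. Reading generic vanishing from the Fourier transform is a standard technique \cite{Mukai81,Hacon}. The numerical lower bound is that of \cite{KST,FFO}. Finally, the treatment of $t$ through a quasimorphism follows \cite{FF,FanShifting,Fan}, with the object $\Phi(\cO_A)$ in place of the kernel of $\Phi$.

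%--------------------%--------------------%--------------------
\medskip
\noindent\textbf{Organization.}
The definitions and the three quoted results are in Section~\ref{sec:prelim}. The proof is in Section~\ref{sec:proof}.

%--------------------%--------------------%--------------------
\medskip
\noindent\textbf{Conventions.}
We work over $\bC$, and equivalences are assumed to be $\bC$-linear and exact. A \emph{shifted sheaf} is an object isomorphic to $\cF[m]$ with $\cF$ a nonzero coherent sheaf, and we put $\sh(\cF[m])=m$. Points of $\widehat A=\Pic^0(A)$ are identified with line bundles on $A$. A statement holds for \emph{general} $P\in\widehat A$ if it holds on a nonempty Zariski open subset.

The group $N(A)$ is the quotient of $K_0(A)$ by the radical of the Euler form $\chi$. Thus $\chi$ is nondegenerate on the finite-dimensional space $N(A)_\bR$. We choose any norm $\|\cdot\|$ on the endomorphisms of this space. The notation $a\asymp b$ means that $C^{-1}b\leq a\leq Cb$ for some $C>0$, and a subscript lists the data on which $C$ may depend.

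%--------------------%--------------------%--------------------
\section{Preliminaries}
\label{sec:prelim}

%--------------------%--------------------%--------------------
\subsection{Complexity, entropy, and shifting numbers}
This subsection sets up the invariants in Theorem~\ref{thm:main} and two general inequalities.

A \emph{split generator} of $\Db(A)$ is an object contained in no proper thick subcategory. We fix a very ample line bundle $L$ on $A$. By \cite[Theorem~4]{Orlov09}, the object
$$
G_L\coloneqq\cO_A\oplus L\oplus\cdots\oplus L^g
$$
is a split generator.

Let $G$ be any split generator and let $t\in\bR$. Every object $F$ is a direct summand of an iterated extension of shifts $G[n_1],\ldots,G[n_r]$. The \emph{complexity} $\delta_t(G,F)$ is the infimum of $\sum_je^{n_jt}$ over all such presentations. The two entropies are
$$
h_t(\Phi)=\lim_{n\to\infty}\frac{\log\delta_t(G,\Phi^nG)}{n},
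\qquad
h_t^\pol(\Phi)=\limsup_{n\to\infty}\frac{\log\delta_t(G,\Phi^nG)-nh_t(\Phi)}{\log n}.
$$
Let $k_n^+$ and $k_n^-$ be the largest and smallest integers $k$ with $\Hom(G,\Phi^nG[-k])\neq0$. The upper and lower \emph{shifting numbers} are $\tau^\pm(\Phi)=\lim_n k_n^\pm/n$. None of these invariants depends on $G$ \cite{DHKK,FFO,FF}.

For two objects $E,F$, set
$$
\epsilon_t(E,F)\coloneqq\sum_{k\in\bZ}\dim\Hom(E,F[-k])\,e^{kt}.
$$
It is shown in \cite[\S2.3]{DHKK} that
\begin{equation}
\label{eq:DHKK}
\delta_t(G,F)\asymp_{G,t}\epsilon_t(G,F)
\qquad (F\in\Db(A)).
\end{equation}

\begin{lemma}
\label{lem:submult}
Given a split generator $G$ and $t\in\bR$, there is $c>0$ such that
\begin{align}
\epsilon_t(E,F)&\leq c\,\epsilon_t(E,G)\,\epsilon_t(G,F),
\label{eq:submult}\\
\epsilon_t(E,\Phi F)&\leq c^2\,\epsilon_t(E,G)\,\epsilon_t(G,\Phi G)\,\epsilon_t(G,F)
\label{eq:fixed-objects}
\end{align}
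for all objects $E,F$ and all autoequivalences $\Phi$.
\end{lemma}

\begin{proof}
The function $\epsilon_t(E,-)$ is subadditive on triangles and additive on direct sums, and $\epsilon_t(E,G[n])=e^{nt}\epsilon_t(E,G)$. Hence $\epsilon_t(E,F)\leq\epsilon_t(E,G)\,\delta_t(G,F)$, and \eqref{eq:DHKK} gives \eqref{eq:submult}. For \eqref{eq:fixed-objects}, apply \eqref{eq:submult} first to the pair $(E,\Phi F)$ and then to the pair $(\Phi^{-1}G,F)$.
\end{proof}

%--------------------%--------------------%--------------------
\subsection{The Fourier transform and semicontinuity}
\label{subsec:fourier}
By \cite[Theorem~2.2]{Mukai81}, the integral functors
$$
\cS\colon\Db(A)\to\Db(\widehat A),
\qquad
\widehat\cS\colon\Db(\widehat A)\to\Db(A)
$$
defined by the normalized Poincar\'e bundle are equivalences. The second takes the skyscraper sheaf $\cO_0$ at the origin to $\cO_A$. For $E,F\in\Db(A)$, base change identifies the derived fiber at $P\in\widehat A$ of the perfect complex $\cS(E^\vee\otimes^{\mathbf L}F)$:
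\begin{equation}
\label{eq:fiber}
\cS(E^\vee\otimes^{\mathbf L}F)\otimes^{\mathbf L}\bC(P)\cong\RHom(E,F\otimes P).
\end{equation}
It follows that $\dim\Hom(E,F\otimes P)$ and $\epsilon_0(E,F\otimes P)$ are upper semicontinuous in $P$, and that $\chi(E,F\otimes P)$ is constant. Replacing $P$ by $P^{-1}$ gives the same statements for a twist of the first argument.

%--------------------%--------------------%--------------------
\section{Gromov--Yomdin equalities by a general twist}
\label{sec:proof}

Both formulas of Theorem~\ref{thm:main} come from one estimate, which we prove in the three subsections below.

\begin{thm}[{\cite[Theorem~3.1]{Fan}}]
\label{thm:uniform}
The functions $\tau^+$ and $\tau^-$ on $\Aut\Db(A)$ are equal; call them $\tau$. For any split generator $G$ and any $t\in\bR$,
$$
\epsilon_t(G,\Phi G)\asymp_{A,G,t}e^{t\tau(\Phi)}\|N(\Phi)\|
\qquad(\Phi\in\Aut\Db(A)).
$$
\end{thm}

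\begin{proof}[Proof of Theorem~\ref{thm:main}]
The definition of $\tau$ gives $\tau(\Phi^n)=n\tau(\Phi)$ for $n\geq1$. The Jordan form of $T=N(\Phi)$ gives $\|T^n\|\asymp_T\rho(T)^nn^{s(T)}$. So \eqref{eq:DHKK} and Theorem~\ref{thm:uniform} imply
$$
\log\delta_t(G,\Phi^nG)=n\bigl(\log\rho(T)+t\tau(\Phi)\bigr)+s(T)\log n+O(1).
$$
The coefficient of $n$ is $h_t(\Phi)$, and the coefficient of $\log n$ is $h_t^\pol(\Phi)$.
\end{proof}

%--------------------%--------------------%--------------------
\subsection{Images of line bundles as shifted sheaves}
In this subsection, we prove the one geometric fact about equivalences that we need.

\begin{prop}
\label{prop:sheaf}
Let $\Psi\colon\Db(A)\to\Db(B)$ be an equivalence, where $A$ and $B$ are abelian varieties. Then $\Psi(\cO_x)$ and $\Psi(M)$ are shifted sheaves for every point $x\in A$ and every line bundle $M$ on $A$.
\end{prop}

\begin{proof}
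The line bundle $M$ is the image of $\cO_0\in\Db(\widehat A)$ under the equivalence $M\otimes\widehat\cS(-)$. It therefore suffices to treat skyscraper sheaves, on all abelian varieties.

Suppose that $\Psi(\cO_x)$ has nonzero cohomology sheaves in two different degrees. Truncating between these degrees and applying $\Psi^{-1}$, we get a distinguished triangle
\begin{equation}
\label{eq:triangle}
E\xrightarrow{u}\cO_x\to F\to E[1],
\qquad E,F\neq0,
\qquad \Hom(E,F[k])=0\quad(k\leq0).
\end{equation}

\smallskip
\emph{Step 1: $E\otimes P\cong E$ for all $P\in\widehat A$.}
By semicontinuity,
$$
\Hom(E\otimes P,F)=0=\Hom(E,F\otimes P)
$$
for all $P$ in an open neighborhood $U$ of the origin. Fix $P\in U$. Since $\cO_x\otimes P\cong\cO_x$, tensoring \eqref{eq:triangle} with $P$ gives a second triangle
$$
E\otimes P\xrightarrow{u'}\cO_x\to F\otimes P\to E\otimes P[1].
$$
The two vanishings provide $\alpha\colon E\otimes P\to E$ and $\beta\colon E\to E\otimes P$ with $u'=u\alpha$ and $u=u'\beta$. Then $u(\alpha\beta-\id)=0$, so $\alpha\beta-\id$ factors through a morphism $E\to F[-1]$. This morphism is zero by \eqref{eq:triangle}, and thus $\alpha\beta=\id$. The same argument with the second triangle gives $\beta\alpha=\id$. This proves the claim for $P\in U$, and $U$ generates the group $\widehat A$.

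\smallskip
\emph{Step 2: $E$ and $F$ are supported at $x$.}
Suppose that the support of some $\cH^i(E)$ contains an irreducible curve, with normalization $\nu\colon C\to A$. The quotient of $\nu^*\cH^i(E)$ by its torsion is a vector bundle $V$ of rank $r>0$, and Step~1 gives $V\otimes\nu^*P\cong V$. Taking determinants, we find that $\nu^*P^r$ is trivial for every $P\in\widehat A$. As $\widehat A$ is divisible, the homomorphism $\nu^*\colon\widehat A\to\Pic^0(C)$ is zero. Its dual, the homomorphism $\Jac(C)\to A$ induced by $\nu$, is then zero too. This is impossible because $\nu$ is not constant.

Hence $E$ has finite support, and by \eqref{eq:triangle} so does $F$. They decompose into direct summands $E_y$ and $F_y$ supported at single points $y$. For $y\neq x$, the triangle gives $E_y\cong F_y[-1]$, and $\Hom(E,F[-1])=0$ forces $E_y=F_y=0$.

\smallskip
\emph{Step 3: the contradiction.}
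Let $a$ be the largest degree with $\cH^a(E)\neq0$, and let $b$ be the smallest degree with $\cH^b(F)\neq0$. Both sheaves have finite length and are supported at $x$. So $\cO_x$ is a quotient of the first and a subsheaf of the second, and
$$
\Hom(E,F[b-a])\cong\Hom(\cH^a(E),\cH^b(F))\neq0.
$$
By \eqref{eq:triangle}, we have $a<b$. The long exact sequence of cohomology sheaves now gives
$$
\cH^a(\cO_x)\cong\cH^a(E)\neq0,
\qquad
\cH^b(\cO_x)\cong\cH^b(F)\neq0.
$$
But $\cO_x$ has cohomology in only one degree.
\end{proof}

%--------------------%--------------------%--------------------
\subsection{Hom spaces after a general twist}
In this subsection, we settle the case $t=0$.

\begin{cor}
\label{cor:generic}
Let $\Phi\in\Aut\Db(A)$, and let $M_1,M_2$ be line bundles on $A$. For general $P\in\widehat A$,
$$
\epsilon_0(M_1,\Phi(M_2)\otimes P)=|\chi(M_1,\Phi M_2)|.
$$
\end{cor}

\begin{proof}
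Proposition~\ref{prop:sheaf}, applied to the equivalence $\cS(M_1^{-1}\otimes\Phi(-))$, gives
$$
\cS(M_1^{-1}\otimes\Phi M_2)\cong\cF[m]
$$
for a coherent sheaf $\cF$ on $\widehat A$. On a nonempty open subset, $\cF$ is locally free, possibly of rank zero. For $P$ in this subset, \eqref{eq:fiber} shows that $\RHom(M_1,\Phi(M_2)\otimes P)$ has no cohomology outside degree $-m$. Its total dimension is then the absolute value of its Euler characteristic, which does not depend on $P$.
\end{proof}

\begin{prop}
\label{prop:t=0}
For $G=G_L$, we have $\epsilon_0(G,\Phi G)\asymp_{A,L}\|N(\Phi)\|$ as $\Phi$ ranges over $\Aut\Db(A)$.
\end{prop}

\begin{proof}
Let $c$ be the constant of Lemma~\ref{lem:submult} for $G$ and $t=0$. Given $\Phi$, choose $P\in\widehat A$ such that
$$
\epsilon_0(G\otimes P,G)\leq\epsilon_0(G,G),
\qquad
\epsilon_0(G,\Phi(G)\otimes P)=\sum_{i,j=0}^g|\chi(L^i,\Phi L^j)|.
$$
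A general $P$ has the first property by semicontinuity and the second by Corollary~\ref{cor:generic}. By \eqref{eq:submult},
$$
\epsilon_0(G,\Phi G)
=\epsilon_0(G\otimes P,\Phi(G)\otimes P)
\leq c\,\epsilon_0(G,G)\sum_{i,j=0}^g|\chi(L^i,\Phi L^j)|.
$$
Neither $c\,\epsilon_0(G,G)$ nor the linear forms $T\mapsto\chi([L^i],T[L^j])$ depend on $\Phi$. This proves the upper bound.

For the lower bound, take objects $E_1,\ldots,E_d$ whose classes form a basis of $N(A)_\bR$. Since $\chi$ is nondegenerate, $T\mapsto\max_{i,j}|\chi([E_i],T[E_j])|$ is a norm, and so is equivalent to $\|\cdot\|$. By \eqref{eq:fixed-objects},
$$
|\chi(E_i,\Phi E_j)|\leq\epsilon_0(E_i,\Phi E_j)\leq C\,\epsilon_0(G,\Phi G)
$$
with $C$ independent of $\Phi$.
\end{proof}

%--------------------%--------------------%--------------------
\subsection{Cohomological degrees and the shifting number}
It remains to locate the degrees that contribute to $\epsilon_t(G_L,\Phi G_L)$.

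\begin{lemma}
\label{lem:window}
Let $\Phi\in\Aut\Db(A)$. Then $\tau^+(\Phi)=\tau^-(\Phi)\eqqcolon\tau(\Phi)$, and
$$
\Hom(G_L,\Phi G_L[-k])\neq0
\quad\Longrightarrow\quad
|k-\tau(\Phi)|\leq3g.
$$
\end{lemma}

\begin{proof}
The $\Ext$ groups between coherent sheaves on $A$ vanish outside degrees $0,\ldots,g$. For shifted sheaves $E$ and $F$, this says that
\begin{equation}
\label{eq:ext-range}
\Hom(E,F[-k])\neq0
\quad\Longrightarrow\quad
\sh(F)-\sh(E)-k\in[0,g].
\end{equation}
By Proposition~\ref{prop:sheaf}, every $\Phi L^j$ is a shifted sheaf. Put $q(\Phi)\coloneqq\sh(\Phi\cO_A)$. Since $\Hom(\Phi\cO_A,\Phi L^j)\cong H^0(A,L^j)\neq0$ for $j\geq0$, we get
\begin{equation}
\label{eq:summands}
\sh(\Phi L^j)-q(\Phi)\in[0,g]
\qquad(0\leq j\leq g).
\end{equation}
If $\Hom(L^i,\Phi L^j[-k])\neq0$, then $\sh(\Phi L^j)-k$ lies in $[0,g]$ as well. Therefore
\begin{equation}
\label{eq:window}
\Hom(G_L,\Phi G_L[-k])\neq0
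\quad\Longrightarrow\quad
|k-q(\Phi)|\leq g.
\end{equation}

Let $\Psi$ be a second autoequivalence. As $G_L$ is a split generator, there is a nonzero morphism $L^i\to\Psi\cO_A[-k]$ for some $0\leq i\leq g$ and some $k$. Applying \eqref{eq:ext-range} to this morphism and to its image under $\Phi$ gives
$$
q(\Psi)-k\in[0,g],
\qquad
q(\Phi\Psi)-\sh(\Phi L^i)-k\in[0,g].
$$
Together with \eqref{eq:summands}, these yield
$$
|q(\Phi\Psi)-q(\Phi)-q(\Psi)|\leq2g.
$$
So $q(\Phi^n)/n$ converges by Fekete's lemma, and $|q(\Phi^n)-nq(\Phi)|\leq2g(n-1)$ shows that the limit is within $2g$ of $q(\Phi)$. By \eqref{eq:window} for $\Phi^n$, this limit equals both $\tau^+(\Phi)$ and $\tau^-(\Phi)$. The lemma now follows from \eqref{eq:window} for $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The equality $\tau^+=\tau^-$ is part of Lemma~\ref{lem:window}. The same lemma shows that every weight $e^{kt}$ occurring in $\epsilon_t(G_L,\Phi G_L)$ is within a factor $e^{3g|t|}$ of $e^{t\tau(\Phi)}$. Hence
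$$
\epsilon_t(G,\Phi G)
\asymp\epsilon_t(G_L,\Phi G_L)
\asymp e^{t\tau(\Phi)}\epsilon_0(G_L,\Phi G_L)
\asymp e^{t\tau(\Phi)}\|N(\Phi)\|.
$$
The first comparison is \eqref{eq:fixed-objects}, used once for each of the two generators, and the last is Proposition~\ref{prop:t=0}. None of the constants depends on $\Phi$.
\end{proof}

\begin{rmk}
The proof uses neither the characteristic nor the uncountability of $\bC$: the twist is chosen separately for each autoequivalence, in a finite intersection of nonempty open sets. The results quoted in Section~\ref{sec:prelim} hold over any algebraically closed field, and therefore so do Theorems~\ref{thm:main} and~\ref{thm:uniform}.
\end{rmk}

\end{document}
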